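\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\sub}{\subseteq}
\newcommand{\ra}{\Rightarrow}
\newcommand{\sm}{\setminus}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\Min}{Min}
\newcommand{\starspec}{\ast\operatorname{-Spec}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{UNIQUE REPRESENTATION DOMAINS: A SHORT PROOF}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section*{Introduction}

Let $a=p_1^{e_1}\cdots p_n^{e_n}$ be the factorization of an element of a PID $R$ into powers of nonassociate primes. There are two ways to recover the factor $p_1^{e_1}$ from $a$ and the $p_i$. One may invert the other primes and contract, or one may take a greatest common divisor with a high power of $p_1$:
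\[
p_1^{e_1}R=aR[1/(p_2\cdots p_n)]\cap R,\qquad
p_1^{e_1}R=aR+p_1^kR\quad (k\gg0).
\]
The second formula seems to depend on the existence of GCD's. The point of this note is that a version of it holds in every domain, and that this gives a very short proof of the characterization of unique representation domains.

Factorizations into coprime factors with prime radical were studied by Zafrullah \cite{Z} in GCD domains, and by Brewer and Heinzer \cite{BH} for comaximal ideals of arbitrary domains. El Baghdadi, Gabelli and Zafrullah unified the two theories by means of a star operation $\ast$ of finite type. Their main result \cite[Theorem 2.11]{EGZ} is the equivalence of six conditions. In particular, unique representation amounts to the $\ast$-primes forming a tree and each principal ideal having finitely many minimal primes. Dumitrescu and Epure later gave a more economical treatment in multiplicative lattices \cite[Theorems 4 and 10, Corollary 13]{DE}, which is the simplest earlier proof known to us. (Comaximal factorization for ideal systems is also the subject of \cite{J}, whose text we have not been able to consult.)

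The substantial step is the construction of the factors, and here both \cite[Proposition 2.4]{EGZ} and \cite[Theorem 4]{DE} generalize the first formula above. Each factor of an ideal $I$ is obtained from a saturation $\bigcup_k(I:_RC^k)$. To control these saturations, \cite{EGZ} uses ideal transforms, localizing systems, semistar operations and localization at the $\ast$-maximal ideals. In \cite{DE} these are replaced by a formula for the radical of a saturation, an interchange of increasing joins with finite meets, and the equality of comaximal products and meets \cite[Lemmas 2 and 3]{DE}. We need none of these tools. Our factors are sums $(I+A_i)^\ast$ with $A_i$ finitely generated, and we check that their $\ast$-product is $I$ by multiplying out. This construction is the new part of the proof. The sources of its ingredients, and of the remaining steps, are given in Remarks \ref{credit1} and \ref{credit2}.

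We now fix the terminology. Throughout, $R$ is a domain with quotient field $K$ and $\ast$ is a star operation of finite type on $R$. Thus $I\mapsto I^\ast$ is a closure operator on the nonzero fractional ideals, $R^\ast=R$, $(xI)^\ast=xI^\ast$ for $0\neq x\in K$, and $I^\ast$ is the union of the $J^\ast$ as $J$ runs over the nonzero finitely generated subideals of $I$. The main examples are the identity $d$ and the $t$-operation.

We call $I$ a $\ast$-ideal if $I=I^\ast$, and a $\ast$-prime if it is also a prime ideal. A $\ast$-ideal $I$ is proper if $I\subsetneq R$, is of finite type if $I=J^\ast$ with $J$ finitely generated, and is $\ast$-invertible if $(IJ)^\ast=R$ for some fractional ideal $J$. Ideals $I,J$ are $\ast$-comaximal if $(I+J)^\ast=R$. The set $\starspec(R)$ of $\ast$-primes is treed if incomparable $\ast$-primes are always $\ast$-comaximal. We write $\Min(I)$ for the set of primes minimal over $I$. An empty product of ideals is $R$.

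By a \emph{representation} of a proper $\ast$-ideal $I$ we mean an expression
\[
I=(Q_1\cdots Q_n)^\ast
\]
in which the $Q_i$ are pairwise $\ast$-comaximal $\ast$-ideals with prime radical. Uniqueness is always meant up to the order of the factors. A $\ast$-packet is a $\ast$-invertible $\ast$-ideal with prime radical. Following \cite{EGZ}, $R$ is a $\ast$-unique representation domain ($\ast$-URD) if each proper $\ast$-invertible $\ast$-ideal has exactly one representation by $\ast$-packets. For $\ast=t$ the prefix is dropped.

Section 1 deals with the representation of a single ideal. Section 2 deduces the theorem of El Baghdadi, Gabelli and Zafrullah in full, together with their results on Pr\"ufer $v$-multiplication domains (PVMD's). Section 3, which is not needed for the proof, shows that the argument is just as short in the generality of \cite{DE}.

\section{From Minimal Primes to Representations}

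The following two theorems together say that a proper $\ast$-ideal has a representation exactly when its minimal primes are finite in number and pairwise $\ast$-comaximal.

\begin{thm}\label{unique}
Suppose that $I=(Q_1\cdots Q_n)^\ast$ is a representation, and put $P_i=\rad(Q_i)$. Then the $P_i$ are distinct and pairwise $\ast$-comaximal, $\Min(I)=\{P_1,\dots,P_n\}$, and $I$ has no other representation.
\end{thm}

\begin{thm}\label{exist}
Suppose that a proper $\ast$-ideal $I$ has finitely many minimal primes $P_1,\dots,P_n$, and that these are pairwise $\ast$-comaximal. Then $I$ has a representation with factors $Q_i=(I+A_i)^\ast$, for suitable finitely generated ideals $A_i\sub P_i$.
\end{thm}

We use only four standard facts on star operations (cf.\ \cite[Section 32]{G} and \cite{HH}). Their proofs are recalled in parentheses.

\begin{enumerate}
\item[(I)] $(IJ)^\ast=(IJ^\ast)^\ast$. In particular, $(IB)^\ast=I^\ast$ if $B^\ast=R$. (For $0\ne x\in I$ we have $xJ^\ast=(xJ)^\ast\sub(IJ)^\ast$.)

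\item[(II)] A prime $P$ minimal over a $\ast$-ideal $I$ is a $\ast$-prime. (If $0\neq J\sub P$ is finitely generated, minimality gives $sJ^k\sub I$ for some $s\in R\sm P$ and $k\geq1$. By (I), $s(J^\ast)^k\sub I\sub P$, so $J^\ast\sub P$.)

\item[(III)] A nonzero ideal $B\sub R$ satisfies $B^\ast=R$ if and only if it lies in no $\ast$-prime. (If $B^\ast\neq R$, apply (II) to a minimal prime of $B^\ast$. The converse is clear.)

\item[(IV)] A $\ast$-invertible $\ast$-ideal $I$ is of finite type, and if $I=(QC)^\ast$ with $Q$ a $\ast$-ideal, then $Q$ is $\ast$-invertible. (Let $(IJ)^\ast=R$. As $\ast$ is of finite type, $(FJ)^\ast=R$ for a finitely generated $F\sub I$, whence $I=(IFJ)^\ast=F^\ast$. Also $(QCJ)^\ast=R$.)
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{unique}]
Since $Q_1\cdots Q_n\sub I\sub Q_i$ for all $i$, a prime contains $I$ if and only if it contains some $P_i$. The $P_i$ are $\ast$-primes by (II), and they are pairwise $\ast$-comaximal because the $Q_i$ are. So $P_i\nsubseteq P_j$ for $i\neq j$, and $\Min(I)=\{P_1,\dots,P_n\}$.

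Any second representation can therefore be numbered as $I=(Q_1'\cdots Q_n')^\ast$ with $\rad(Q_i')=P_i$. Fix $i$ and let $B=Q_i'+\prod_{j\neq i}Q_j$. A prime containing $B$ contains $P_i$ and another $P_j$, so $B^\ast=R$ by (III). As $Q_iB\sub Q_i'+I=Q_i'$, we get $Q_i=(Q_iB)^\ast\sub Q_i'$. By symmetry, $Q_i=Q_i'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{exist}]
Since $\ast$ is of finite type, each relation $1\in(P_i+P_j)^\ast$, $i\neq j$, involves only finitely many elements of $P_i$ and of $P_j$. Hence there are nonzero finitely generated ideals $A_i\sub P_i$ that are pairwise $\ast$-comaximal. By (III), this means that
\begin{equation}\label{one}
\text{a $\ast$-prime contains $A_i$ for at most one index $i$.}
\end{equation}
The product $A_1\cdots A_n$ is finitely generated and lies in $P_1\cap\dots\cap P_n=\rad(I)$, so its $k$th power lies in $I$ for some $k\geq 1$. Replacing each $A_i$ by $A_i^k$ preserves \eqref{one}, so we may assume that $A_1\cdots A_n\sub I$. The ideals $Q_i=(I+A_i)^\ast$ contain the $A_i$, so they are pairwise $\ast$-comaximal.

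Let $B=\sum_i\prod_{j\neq i}A_j$. Multiplying out gives
\begin{equation}\label{two}
IB\ \sub\ (I+A_1)\cdots(I+A_n)\ \sub\ I+A_1\cdots A_n\ =\ I.
\end{equation}
By \eqref{one}, no $\ast$-prime contains all the summands of $B$, so $B^\ast=R$. Applying $\ast$ to \eqref{two} and using (I), we obtain $I=(Q_1\cdots Q_n)^\ast$.

Finally, $Q_i\sub P_i$ because $P_i$ is a $\ast$-ideal by (II). A minimal prime of $Q_i$ is a $\ast$-prime containing $I$, hence containing some $P_j$. It then contains both $A_i$ and $A_j$, and \eqref{one} forces $j=i$. Thus $\rad(Q_i)=P_i$.
\end{proof}

\begin{rem}\label{credit1}
(1). The proof of Theorem \ref{unique} is a condensed form of that of \cite[Theorem 2.3]{EGZ}.

(2). Raising finitely generated comaximal ideals to a power until their product vanishes is the classical way to obtain idempotents from a disconnected spectrum \cite[Tag 00EE]{St}. For $\ast=d$, Theorem \ref{exist} is essentially this decomposition of $R/I$. For general $\ast$ the Chinese Remainder Theorem is not available, and \eqref{two} takes its place.

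(3). The inclusions \eqref{two} are a variant of the identity $(X+Y_1Y_2)^\ast=((X+Y_1)(X+Y_2))^\ast$ for $\ast$-comaximal $Y_1,Y_2$. This identity occurs in the proof of \cite[Lemma 2.9]{EGZ}, where it serves to combine representations that have already been constructed.

(4). For $t$-invertible $t$-ideals $I$ of a PVMD, the proof of \cite[Theorem 1.2]{EGZ}, modelled on \cite{Z}, also starts from a sum $(I+y^kR)_t$. There $y$ is chosen by prime avoidance, and the sum must then be corrected by GCD computations special to PVMD's (see Example \ref{avoid}). Choosing all the $A_i$ together, subject to \eqref{one}, removes both the correction and the hypotheses it requires.
\end{rem}

\section{The General Characterization}

We can now prove \cite[Theorem 2.11]{EGZ}. By Theorem \ref{unique}, it makes no difference whether the words in parentheses are included.

\begin{thm}\label{main}
For a star operation $\ast$ of finite type on a domain $R$, the six statements below are equivalent.
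\begin{itemize}
\item[(i)] $R$ is a $\ast$-URD.
\item[(ii)] Every proper $\ast$-ideal of finite type has a (unique) representation.
\item[(iii)] For every nonzero nonunit $a$, the ideal $aR$ has a (unique) representation by $\ast$-packets.
\item[(iv)] $\starspec(R)$ is treed, and $\Min(I)$ is finite for every proper $\ast$-ideal $I$ of finite type.
\item[(v)] $\starspec(R)$ is treed, and $\Min(I)$ is finite for every proper $\ast$-invertible $\ast$-ideal $I$.
\item[(vi)] $\starspec(R)$ is treed, and $\Min(aR)$ is finite for every nonzero nonunit $a$.
\end{itemize}
\end{thm}

\begin{proof}
Nonzero principal ideals are $\ast$-invertible $\ast$-ideals. Together with (IV), this gives (ii) $\ra$ (i) $\ra$ (iii) and (iv) $\ra$ (v) $\ra$ (vi).

(iii) $\ra$ (vi). The sets $\Min(aR)$ are finite by Theorem \ref{unique}. Given incomparable $\ast$-primes $P$ and $P'$, pick $x\in P\sm P'$ and $y\in P'\sm P$, and take a representation $xyR=(Q_1\cdots Q_n)^\ast$. Then $Q_i\sub P$ and $Q_j\sub P'$ for some $i,j$. If $i=j$, the prime $\rad(Q_i)\sub P\cap P'$ would contain $xy$ but neither $x$ nor $y$. Hence $i\neq j$ and $(P+P')^\ast\supseteq(Q_i+Q_j)^\ast=R$.

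(vi) $\ra$ (iv). Let $I=(a_1,\dots,a_r)^\ast$ be proper, with all $a_i\neq0$, and let $P\in\Min(I)$. Choose $P_i\in\Min(a_iR)$ inside $P$. By (II), the $P_i$ are $\ast$-primes contained in the $\ast$-prime $P$, so they form a chain. The largest of them contains every $a_i$, hence contains $I$, and so equals $P$. Thus $\Min(I)$ lies in the finite set $\bigcup_i\Min(a_iR)$.

(iv) $\ra$ (ii). Distinct minimal primes of a $\ast$-ideal are incomparable $\ast$-primes, hence are $\ast$-comaximal. Apply Theorems \ref{exist} and \ref{unique}.
\end{proof}

\begin{rem}\label{credit2}
The argument with $xy$ is that of \cite[Theorem 1]{BH} and \cite[Proposition 2.5]{EGZ}, and the chain argument is that of \cite[Lemma 2.10]{EGZ}. Obtaining (ii) from the criterion for a single ideal, rather than from (iii), follows \cite[Corollary 13]{DE}.
\end{rem}

We also recover \cite[Proposition 2.4 and Theorems 1.1, 1.2, 1.9 and 2.8]{EGZ}.

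\begin{cor}\label{treed}
Suppose that $\starspec(R)$ is treed, as is the case when $R$ is a PVMD and $\ast=t$. For a proper $\ast$-ideal $I$, the statements below are equivalent.
\begin{itemize}
\item[(i)] $\Min(I)$ is finite.
\item[(ii)] $I$ is a finite $\ast$-product of $\ast$-ideals with prime radical.
\item[(iii)] $I$ has a unique representation.
\end{itemize}
When $I$ is $\ast$-invertible, the factors are $\ast$-packets. Moreover, $R$ is a $\ast$-URD exactly when $\Min(aR)$ is finite for every nonzero nonunit $a$.
\end{cor}

\begin{proof}
The localization of a PVMD at a $t$-prime is a valuation domain \cite{Gr, MZ}. So two $t$-primes inside a common $t$-prime are comparable, and the $t$-spectrum is treed by (III).

Theorems \ref{exist} and \ref{unique} give (i) $\ra$ (iii), and (iii) $\ra$ (ii) is trivial. Under (ii), each minimal prime of $I$ is the radical of a factor, which gives (i). The last two assertions follow from (IV) and Theorem \ref{main}.
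\end{proof}

\section{An Extension and an Example}

The saving over \cite{DE} does not come from working in a narrower setting. To show this, we prove the key theorem of that paper by the same method.

As in \cite{DE}, let $L$ be a complete lattice with a commutative, associative multiplication that distributes over all joins and has the top element $1$ as identity. Assume that $1$ is compact, that products of compact elements are compact, and that every element is a join of compact ones. The radical $\sqrt b$ is the join of the elements having a power below $b$, so each compact $c\leq\sqrt b$ has a power below $b$. It is standard that every element other than $1$ lies below a prime, and that $\sqrt b$ is the meet of the primes above $b$ \cite[Section 2]{DE}. Two elements are comaximal if their join is $1$.

\begin{prop}[{\cite[Theorem 4]{DE}}]
Let $a_1,\dots,a_n\in L\sm\{1\}$ be pairwise comaximal, and let $b\in L$ satisfy $\sqrt b=\sqrt{a_1\cdots a_n}$. Then there are unique pairwise comaximal $b_1,\dots,b_n$ with $b=b_1\cdots b_n$ and $\sqrt{b_i}=\sqrt{a_i}$ for all $i$.
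\end{prop}

\begin{proof}
As $1$ is compact, there are pairwise comaximal compact elements $c_i\leq a_i$. After passing to powers we have $c_1\cdots c_n\leq b$. The elements $b_i=b\vee c_i$ are pairwise comaximal. No prime lies above $e=\bigvee_i\prod_{j\neq i}c_j$, so $b=be\leq b_1\cdots b_n\leq b$. A prime above $a_i$ lies above $b$ and $c_i$, hence above $b_i$. A prime above $b_i$ lies above $c_i$ and some $a_j\geq c_j$, and then $j=i$. Thus $\sqrt{b_i}=\sqrt{a_i}$.

If $b=d_1\cdots d_n$ is another such factorization, no prime lies above $d_i\vee\prod_{j\neq i}b_j$, so this element is $1$. Multiplying by $b_i$ gives $b_i=b_id_i\vee b\leq d_i$, and symmetry gives equality.
\end{proof}

We close by showing that, in Theorem \ref{exist}, it would not be enough to take ideals $A_i\sub P_i$ that merely avoid the other minimal primes.

\begin{ex}\label{avoid}
Let $R=\mathbb Z+X\mathbb Q[X]$, $\ast=d$ and $I=X(1-X)R$. The minimal primes of $I$ are the comaximal ideals $P_1=(1-X)R$ and $P_2=X\mathbb Q[X]$. The element $y=2(1-X)$ lies in $P_1\sm P_2$. For every $k\geq1$, however, $I+y^kR$ lies in the prime $2R=2\mathbb Z+X\mathbb Q[X]$, which does not contain $P_1$. So $I+y^kR$ never has radical $P_1$. Condition \eqref{one} excludes the choice $A_1=y^kR$, since $2R$ contains both $y$ and $P_2$. It allows $A_1=(1-X)R$ and $A_2=XR$, which give the representation of $I$.
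\end{ex}

\end{document}
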